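\documentclass[prd,nofootinbib,twocolumn,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dm}{\Delta m}
\newcommand{\keV}{\,{\rm keV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\GeVs}{\,{\rm GeV\,s}}
\newcommand{\tyr}{({\rm t\,yr})^{-1}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{No Need to Wait for the Light:\\
Constraints on Decaying Inelastic Dark Matter from Xenon Recoils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic dark matter (DM) with a keV mass splitting $\dm$ can decay as
$\chi_2\to\chi_1\gamma\gamma$. The best reported limit on this decay comes
from NuSTAR stray-light data and reads $m_\chi\tau>3\times10^{23}\GeVs$ at
$\dm=10$ keV. We show that the operator
$\bar\chi_1\chi_2F_{\mu\nu}F^{\mu\nu}$ behind the decay also de-excites
$\chi_2$ in the field of a nucleus, at a rate fixed by the lifetime $\tau$
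and the nuclear Coulomb energy. If the operator is local on nuclear scales,
published XENON1T counts give
$m_\chi\tau>1.2\times10^{28}\,(10\keV/\dm)^7\GeVs$ for $m_\chi=0.1$--$10$ TeV
and $\dm=5$--$38$ keV. At 10 keV this exceeds the X-ray limit by a factor
$4\times10^4$. A factor $5\times10^3$ survives the most destructive
interference with a contact coupling to nucleons, and low-threshold data
give a factor $10^3$ down to $m_\chi=6$ GeV. Electron recoils provide
related limits for the scalar and vector portals. At $\dm=100$ keV, where
X-rays are the better probe, adding the redshifted extragalactic flux to
the existing NuSTAR test strengthens it sixfold.
\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) accounts for most of the matter in the Universe, yet it is
known only through gravity~\cite{Planck,Cirelli}. If it is unstable, the
photons from its decay offer a way to identify it. When the energy released
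is a few to a hundred keV, these photons are X-rays. The stray-light (SL)
data collected by NuSTAR over eleven years are among the most sensitive
probes in this range~\cite{Krivonos}.

Jeesun and Kumar~\cite{JK} used these data to constrain decaying scalars,
axion-like particles, dark photons and inelastic DM. In the last
scenario~\cite{TSW}, two states $\chi_{1,2}$ of mass $m_\chi$ are split by
$\dm\ll m_\chi$, and the heavier one decays with lifetime $\tau$. For
$\chi_2\to\chi_1\gamma\gamma$ they obtain
\begin{equation}
m_\chi\tau>
\begin{cases}
3\times10^{23}\GeVs, & \dm=10\keV,\\
1.5\times10^{22}\GeVs, & \dm=100\keV,
\end{cases}
\label{eq:old}
\end{equation}
with similar numbers for three photons. Below about 100 keV these supersede
the INTEGRAL limits of Krnjaic \textit{et al.}~\cite{Krnjaic}. They have
since been carried over to other operators by Jod\l{}owski and
Lu~\cite{JL}.

A long-lived $\chi_2$ can also give up its energy by scattering in an
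underground detector~\cite{Batell,Graham}. This has been studied for vector
and scalar mediators~\cite{Baryakhtar,Voronchikhin}, and recent work has
compared it with radiative decay in specific models~\cite{JL,An,Roy}. There
the scattering proceeds through a coupling to electrons, quarks or gluons.
Such results do not bound the two-photon operator itself. Separately, it is
well known that \emph{elastic} two-photon (Rayleigh) operators scatter DM
off the nuclear Coulomb
field~\cite{PtV,WY,Frandsen,Ovanesyan,Kavanagh}.

In this work we join these two ideas. The two-photon width scales as
$\dm^7$, whereas de-excitation on a nucleus through the same operator
depends only weakly on $\dm$. The coupling cancels in the ratio, so a
recoil count is a bound on $m_\chi\tau$. To our knowledge this bound has
not been derived before. It improves Eq.~\eqref{eq:old} by more than four
orders of magnitude at 10 keV. We also show that a contact interaction
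cannot cancel it and that the rock above the detector does not hide short
lifetimes. Our results concern continuum signals, and we do not improve the
line limits of Ref.~\cite{JK}.

Section~\ref{sec:stat} sets out the signal and the data. In
Sec.~\ref{sec:model} we derive the constraints for each interaction in
turn, and Sec.~\ref{sec:disc} discusses their scope.

\section{Searching for Dark Matter De-excitation in Xenon Data}
\label{sec:stat}

We first express the event rate in terms of the lifetime. We then extract
upper limits on that rate from published counts.

\subsection{De-excitation signal}

As in Refs.~\cite{JK,Krnjaic}, $\chi_2$ makes up half of the DM today, so
$\tau$ exceeds the age of the Universe, $t_0=4.4\times10^{17}$ s. For a
target $T$ we define the conversion volume
\begin{equation}
V_T=\tau\,\langle\sigma v\rangle_{\chi_2T\to\chi_1T},
\end{equation}
where $1/\tau$ is the radiative width. If one coupling drives both
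processes, $V_T$ does not depend on it. This is the logic of internal
conversion coefficients in nuclear physics. With $N_T$ targets per tonne,
the event rate is
\begin{equation}
\mathcal R=\frac{\rho_\odot}{2}\,\frac{N_TV_T}{m_\chi\tau}.
\label{eq:rate}
\end{equation}
The X-ray flux depends on the same product $m_\chi\tau$. Both signals are
proportional to the excited fraction, which therefore drops out when they
are compared. We ignore up-scattering of $\chi_1$, which only adds events.

For a nucleus of mass $m_A$, let $\mathcal M(q)$ be the Fourier transform
of the transition potential. The Born approximation gives
\begin{equation}
\frac{d\sigma}{dE_R}=\frac{m_A|\mathcal M(q)|^2}{2\pi v^2},
\qquad q=\sqrt{2m_AE_R}.
\label{eq:dsig}
\end{equation}
Energy conservation, $\mathbf q\cdot\mathbf v=q^2/2\mu-\dm$ with $\mu$ the
reduced mass, requires
\begin{equation}
v\ge v_{\min}=\left|\frac{q}{2\mu}-\frac{\dm}{q}\right|.
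\label{eq:vmin}
\end{equation}
Averaging over the halo,
\begin{equation}
\langle\sigma v\rangle=\frac{m_A}{2\pi}\int dE_R\,
|\mathcal M|^2\,\eta(v_{\min}),
\label{eq:sv}
\end{equation}
where $\eta(u)=\langle\theta(v-u)/v\rangle$ is nonincreasing in $u$.

We use the halo of Ref.~\cite{X1T}, with $\rho_\odot=0.3\GeV\,{\rm cm}^{-3}$
and $(v_0,v_E,v_{\rm esc})=(220,232,544)$ km/s. Writing
$z=v_{\rm esc}/v_0$ and $a_\pm=\min[(u\pm v_E)/v_0,z]$,
\begin{equation}
\eta(u)=\frac{\erf a_+-\erf a_--\frac{2}{\sqrt\pi}(a_+-a_-)e^{-z^2}}
{2v_E\,[\erf z-\frac{2}{\sqrt\pi}ze^{-z^2}]}.
\label{eq:eta}
\end{equation}
With $c=1$ this gives $\eta(0)=1120$ and $\eta(233\,{\rm km/s})=640$. For
xenon, $Z=54$, $A=131.3$, $m_A=122.3$ GeV and $N_T=4.59\times10^{27}$.

For an electron at rest, consider a scalar or vector contact interaction of
strength $G$. If $m_\chi\ge50$ MeV, the DM recoil is a percent-level
effect. The electron then leaves with energy $E=m_e+\dm$ and momentum
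$p=\sqrt{\dm(2m_e+\dm)}$. Both $|\bar u'u|^2$ and $|\bar u'\gamma^0u|^2$
have spin average $2m_e(E+m_e)$. Multiplying by the normalization
$1/(4m_eE)$ and the phase space $pE/\pi$ gives
\begin{equation}
\sigma_ev=\frac{G^2p\,(E+m_e)}{2\pi}=\frac{G^2p^3}{2\pi\dm}.
\label{eq:sve}
\end{equation}
The signal is an electronic-recoil line at $\dm$. We count only the 26
electrons with principal quantum number 4 or 5. They are bound by at most
0.22 keV and may be treated as free for $\dm\ge3$ keV. Dropping the other
28 electrons is conservative. Equation~\eqref{eq:rate} then becomes
\begin{equation}
m_\chi\tau>5.6\times10^{35}\GeVs\;\frac{V_e}{{\rm cm}^3}\;
\frac{\tyr}{\mathcal R_{\max}}.
\label{eq:ebound}
\end{equation}

\subsection{Statistical Analysis}

For the counting limits we attribute every observed event to DM, so no
background model is needed. Limits are at 90\% confidence.

\textit{Nuclear recoils.} XENON1T observed two events in the nuclear-recoil
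reference region of its inner 0.9 t in 278.8 days, an exposure of
0.687 t\,yr (Table I of Ref.~\cite{X1T}). The Poisson upper limit is 5.32
events. We count signal only for $10\le E_R\le30$ keV, well inside the
4.9--40.9 keV search range. The efficiency there exceeds 0.7 (Fig.~1 of
Ref.~\cite{X1T}), and the reference region holds a fraction
$1.70/3.56=0.48$ of the accepted recoils. Taking a total acceptance of
0.30, we find
\begin{equation}
\mathcal R_{\rm NR}<26\ \tyr .
\label{eq:RNR}
\end{equation}
As a check, consider an elastic 200 GeV particle with nucleon cross section
$4.7\times10^{-47}\,{\rm cm}^2$. Equation~\eqref{eq:sv} gives 3.05 recoils
in the search range, and the collaboration expects 1.16 in the reference
region. The mean acceptance is thus 0.38, above the value we adopt.
Reference~\cite{JK} works at $3\sigma$. At that level the Poisson limit is
10.9 events, and bounds based on Eq.~\eqref{eq:RNR} are halved.

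\textit{Electronic recoils.} XENONnT measured an efficiency-corrected rate
of $15.8\pm1.3$ events/(t\,yr\,keV) between 1 and 30 keV~\cite{XnTER}. It
recorded about 3650 events between 1 and 140 keV in 1.16 t\,yr, for which
we take a conservative acceptance of 0.65. A line cannot exceed these
totals, so
\begin{equation}
\mathcal R_{\max}=
\begin{cases}
520\ \tyr, & 3\le\dm/{\rm keV}\le25,\\
5000\ \tyr, & 25<\dm/{\rm keV}\le130.
\end{cases}
\label{eq:RER}
\end{equation}

\section{Constraints on Decaying Inelastic Dark Matter}
\label{sec:model}

We begin with the two-photon operator, which gives the main result. We then
treat the two portal models and return to X-rays at large splitting.

\subsection{Photophilic Inelastic Dark Matter}
\label{sec:photo}

Case 1 of Ref.~\cite{JK} is described by
\begin{equation}
\mathcal L=C\,\bar\chi_1\chi_2\,F_{\mu\nu}F^{\mu\nu},
\label{eq:L}
\end{equation}
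with Majorana fields $\chi_{1,2}$. We assume that the operator is local at
momenta of order 100 MeV. Lighter mediators are treated in
Sec.~\ref{sec:short}.

For $\dm\ll m_\chi$, the fermion bilinear is a point source of frequency
$\dm$ and unit strength. A photon pair of total momentum $\mathbf k$ has
$s=\dm^2-k^2$ and $\sum|\langle\gamma\gamma|F^2|0\rangle|^2=8s^2$. Its
phase space is $1/16\pi$, including the symmetry factor. Hence
\begin{equation}
\frac1\tau=C^2\!\int_{k<\dm}\frac{d^3k}{(2\pi)^3}\frac{s^2}{2\pi}
=\frac{2C^2\dm^7}{105\pi^3},
\label{eq:width}
\end{equation}
in agreement with Eq.~(37) of Ref.~\cite{Krnjaic}.

In the electric field $\mathbf E$ of a nucleus,
$F_{\mu\nu}F^{\mu\nu}=-2\mathbf E^2$. The operator therefore produces the
transition potential $2C\mathbf E^2(r)$, as in the elastic
case~\cite{PtV,WY}. Since $\frac12\int d^3r\,\mathbf E^2$ is the Coulomb
energy $E_C$,
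\begin{equation}
\mathcal M(q)=4CE_C\,\Phi(q),\qquad
\Phi=\frac{\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\,\mathbf E^2}
{\int d^3r\,\mathbf E^2}.
\label{eq:amp}
\end{equation}
We model xenon as a uniform sphere with the measured rms charge radius,
4.78 fm~\cite{Angeli}. Its radius is $R=6.17$ fm, and
$E_C=3Z^2\alpha/5R=408$ MeV. The squared field is proportional to $r^2/R^6$
inside and $1/r^4$ outside. With $y=qR$,
\begin{align}
\Phi&=\frac56\left[\int_0^1\!du\,u^4j_0(yu)
+\int_1^\infty\!\frac{du}{u^2}\,j_0(yu)\right]\nonumber\\
&=1-\frac{5\pi y}{24}+\frac{5y^2}{42}-\frac{y^4}{648}
+\frac{y^6}{55440}-\dots
\label{eq:Phi}
\end{align}
The only odd term is the linear one, which comes from the field outside the
nucleus. Table~\ref{tab:ff} lists the values we need.

The normalization can be checked independently. A constant source in
Eq.~\eqref{eq:L} rescales the photon kinetic term, so that
$\delta\alpha/\alpha=4C$ and
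$\mathcal M(0)=4C\,\partial m_A/\partial\ln\alpha$. Damour and
Donoghue~\cite{DD} give
\begin{equation}
\frac{\partial\ln m_A}{\partial\ln\alpha}=
\left[-1.4+8.2\frac ZA+7.7\frac{Z(Z-1)}{A^{4/3}}\right]10^{-4},
\end{equation}
including the nucleon self-energies. For xenon this yields
$\partial m_A/\partial\ln\alpha=428$ MeV, which is 5\% above our $E_C$.

\begin{table}[t]
\caption{The Coulomb form factor $\Phi$ and the contact form factor
$F=3j_1(y)/y$ of xenon in the signal window.}
\label{tab:ff}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$E_R$ [keV] & 10 & 15 & 20 & 25 & 30\\ \hline
$q$ [MeV] & 49.5 & 60.6 & 69.9 & 78.2 & 85.7\\
$y$ & 1.547 & 1.894 & 2.187 & 2.445 & 2.679\\
$\Phi$ & 0.2639 & 0.1683 & 0.1046 & 0.0599 & 0.0278\\
$F$ & 0.7804 & 0.6843 & 0.5965 & 0.5165 & 0.4438
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Lifetime bound}

Dividing Eq.~\eqref{eq:sv} by Eq.~\eqref{eq:width} eliminates $C$:
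\begin{align}
V_A&=\frac{420\pi^2\,m_AE_C^2}{\dm^7}\,I,\label{eq:VA}\\
I&=\int_{10\keV}^{30\keV}dE_R\,\Phi^2\,\eta(v_{\min}).
\end{align}
Numerically,
$V_A=6.5\times10^{-8}\,{\rm cm}^3\,(I/{\rm keV})(10\keV/\dm)^7$.
Equations~\eqref{eq:rate} and \eqref{eq:RNR} then give
\begin{equation}
m_\chi\tau>5.4\times10^{25}\GeVs\;\frac{I}{\rm keV}
\left(\frac{10\keV}{\dm}\right)^{7}.
\label{eq:master}
\end{equation}
Table~\ref{tab:main} evaluates this for three masses.

A uniform bound follows for $m_\chi\ge100$ GeV and $\dm\le38$ keV.
Throughout the window, each of the two terms in Eq.~\eqref{eq:vmin} is then
at most 233 km/s. The same holds for $v_{\min}$, so $\eta\ge640$.
Table~\ref{tab:ff} gives $\int\Phi^2dE_R>0.36$ keV. Thus $I>230$ keV and
\begin{equation}
\boxed{\;m_\chi\tau>1.2\times10^{28}\GeVs
\left(\frac{10\keV}{\dm}\right)^{7}\;}
\label{eq:main}
\end{equation}
At 10 keV this is $4\times10^4$ times the NuSTAR limit. The gain grows
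quickly at smaller splittings. Near 50 keV the nuclear bound falls to about
$10^{23}\GeVs$, the level of the X-ray limits.

\begin{table*}[t]
\caption{The integral $I$ (in keV) and the lower bound on $m_\chi\tau$ (in
GeV\,s) for $\chi_2\to\chi_1\gamma\gamma$, rounded down. The integrals use
the nodes of Table~\ref{tab:ff}, with Simpson's rule for the heavier masses
and exponential interpolation for 20 GeV. The first row assumes
$\tau>10^{19}$ s (Sec.~\ref{sec:att}).}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & \multicolumn{2}{c}{$m_\chi=20$ GeV}
 & \multicolumn{2}{c}{$m_\chi=100$ GeV}
 & \multicolumn{2}{c}{$m_\chi=1$ TeV} & \\
$\dm$ [keV] & $I$ & bound & $I$ & bound & $I$ & bound
 & quoted in Ref.~\cite{JK}\\ \hline
3  & 24  & $5.9\times10^{30}$ & 330 & $8.1\times10^{31}$ & 390 & $9.6\times10^{31}$ & \\
10 & 38  & $2.0\times10^{27}$ & 360 & $1.9\times10^{28}$ & 400 & $2.1\times10^{28}$ & $3\times10^{23}$\\
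20 & 67  & $2.8\times10^{25}$ & 390 & $1.6\times10^{26}$ & 400 & $1.6\times10^{26}$ & \\
30 & 100 & $2.4\times10^{24}$ & 400 & $9.8\times10^{24}$ & 380 & $9.3\times10^{24}$ & \\
50 & 200 & $1.3\times10^{23}$ & 360 & $2.4\times10^{23}$ & 290 & $2.0\times10^{23}$ &
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsubsection{Short-distance effects}
\label{sec:short}

The operator mixes into quark and gluon operators, which can interfere
destructively with two-photon exchange~\cite{Frandsen}. Short-range proton
correlations add a further uncertainty~\cite{Ovanesyan}, and a complete
model may couple to nucleons directly. These effects are confined to the
nuclear volume. We represent them by a term that follows the nuclear
density,
\begin{equation}
\mathcal M=4CE_C\,(\Phi+bF),\qquad F=3j_1(y)/y,
\end{equation}
with $b$ a free complex number.

No choice of $b$ removes the signal, because $F$ is even in $y$ and $\Phi$
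is not. Minimizing the quadratic form in $b$ gives
\begin{equation}
\int|\Phi+bF|^2\ \ge\ \int\Phi^2-\frac{(\int\Phi F)^2}{\int F^2}.
\end{equation}
Over the window, Simpson's rule gives $\int\Phi^2=0.3666$ keV,
$\int\Phi F=1.546$ keV and $\int F^2=7.429$ keV. The minimum is 0.045 keV,
at $b=-0.21$. The higher-order Boole rule gives 0.044 keV, which we use.
With $\eta\ge640$ as before, $I$ is replaced by at least 28 keV, and
\begin{equation}
m_\chi\tau>1.5\times10^{27}\GeVs\left(\frac{10\keV}{\dm}\right)^{7}.
\label{eq:robust}
\end{equation}
This holds in the range of Eq.~\eqref{eq:main} for every $b$ that leaves
the overburden transparent. The worst possible tuning costs a factor of
eight.

If the operator comes from a scalar of mass $m_\phi\gg\dm$, the scattering
rate at fixed lifetime is multiplied by $m_\phi^4/(m_\phi^2+q^2)^2$. In our
window this factor is at least 0.85, 0.33 and 0.011 for $m_\phi=300$, 100
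and 30 MeV. Even for $m_\phi=10$ MeV, Eq.~\eqref{eq:main} is only reduced
to $2\times10^{24}\GeVs$ at $\dm=10$ keV, which is still above
Eq.~\eqref{eq:old}.

\subsubsection{Lower masses}

Below 20 GeV few recoils reach 10 keV. We instead use the XENONnT search
for 0.5--5 keV recoils. It excludes an elastic spin-independent nucleon
cross section $\sigma_*=2.5\times10^{-45}\,{\rm cm}^2$ at a mass
$m_*=6$ GeV~\cite{XnTlight}. We regard a signal as excluded if it exceeds
that excluded spectrum at every recoil energy above $E_{\rm th}=0.5$ keV.
The comparison is made through $v_{\min}$, in the spirit of
Ref.~\cite{Fox}, and we return to a local operator with $b=0$.

Let $\mu_*=5.72$ GeV be the reduced mass of the reference particle and
xenon. If $m_\chi\ge m_*$, then $q/2\mu-\dm/q\le q/2\mu_*$. If in addition
\begin{equation}
\dm\le m_AE_{\rm th}\left(\frac1\mu+\frac1{\mu_*}\right),
\label{eq:cond}
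\end{equation}
then $\dm/q-q/2\mu\le q/2\mu_*$ for all $E_R\ge E_{\rm th}$. Our
$v_{\min}$ is therefore no larger than the elastic one, and our $\eta$ is
no smaller. The right side of Eq.~\eqref{eq:cond} is 21 keV at 6 GeV and
14 keV at 20 GeV, and it always exceeds 10 keV.

The elastic spectrum ends at $q\simeq30$ MeV, and $\Phi\ge0.48$ up to that
point. The elastic amplitude obeys
$|\mathcal M|^2\le\pi A^2\sigma_*/\mu_n^2$, where $\mu_n=0.81$ GeV is the
reduced mass with a nucleon. Our spectrum thus dominates whenever
\begin{equation}
\frac{(0.48\times4CE_C)^2}{2m_\chi}\ge\frac{\pi A^2\sigma_*}{\mu_n^2m_*},
\end{equation}
that is, for $C^2/m_\chi\ge2.9\times10^{-13}\GeV^{-7}$. By
Eq.~\eqref{eq:width},
\begin{equation}
m_\chi\tau>3.6\times10^{26}\GeVs\left(\frac{10\keV}{\dm}\right)^{7}
\label{eq:light}
\end{equation}
for $m_\chi\ge6$ GeV and splittings that satisfy Eq.~\eqref{eq:cond}.

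\subsubsection{Attenuation}
\label{sec:att}

An underground limit could miss short lifetimes if $\chi_2$ were de-excited
before reaching the detector. Integrating Eq.~\eqref{eq:dsig} over all $q$
gives, for any $m_\chi$,
\begin{equation}
\sigma\le\frac{(4CE_C)^2}{2\pi v^2R^2}\int_0^\infty y\,\Phi^2\,dy ,
\end{equation}
where the integral is about 0.35. Per unit mass this grows with $Z$. We
therefore treat the $3.6\times10^5\,{\rm g\,cm^{-2}}$ of Gran Sasso rock as
pure calcium, its heaviest major constituent ($R=4.5$ fm, $E_C=77$ MeV). At
$v=300$ km/s the optical depth is at most $\tau_c/\tau$, with
\begin{equation}
\tau_c=2.3\times10^{15}\,{\rm s}\left(\frac{10\keV}{\dm}\right)^{7}.
\end{equation}

The column through the whole Earth is about $3\times10^4$ times larger. For
$m_\chi\le10$ TeV, its optical depth at the limits above is below
$10^{-2}$, so those limits need no correction. If $\tau$ is lowered until
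the Earth becomes opaque, the unattenuated rate exceeds the allowed one
more than a hundredfold. Particles arriving from above then suffice for
exclusion as long as $\tau\gtrsim\tau_c$.

For $\dm\ge5$ keV we have $\tau_c<t_0$, so no admissible lifetime below our
bounds escapes. For 3--5 keV we claim the exclusion only for
$\tau>10^{19}$ s, the value of $\tau_c$ at 3 keV.

\subsection{Electrophilic Scalar Portal}

If the two-photon operator comes from an electron loop, it is not local on
nuclear scales and Sec.~\ref{sec:photo} does not apply. There is then a
tree-level interaction $G\,\bar\chi_1\chi_2\,\bar ee$, whose recoil signal
was studied in Ref.~\cite{Voronchikhin}. We take the mediator to be heavier
than a few MeV. The loop contributes $\alpha G/6\pi m_e$ to $C$, up to a
sign~\cite{Krnjaic}. Let $r_e=|\alpha G/6\pi m_eC|$ be its share of the
decay amplitude. Equations~\eqref{eq:sve} and \eqref{eq:width} give
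\begin{equation}
V_e=\frac{945\pi^4\,r_e^2\,m_e^2\,p^3}{\alpha^2\,\dm^8}.
\end{equation}
For $\dm=3$, 5 and 7 keV, $V_e/r_e^2$ equals $9.0\times10^{-8}$,
$3.3\times10^{-9}$ and $3.7\times10^{-10}\,{\rm cm}^3$. From
Eq.~\eqref{eq:ebound},
\begin{equation}
\frac{m_\chi\tau}{r_e^2}>
\begin{cases}
9.7\times10^{25}\GeVs, & \dm=3\keV,\\
3.5\times10^{24}\GeVs, & \dm=5\keV,\\
3.9\times10^{23}\GeVs, & \dm=7\keV,
\end{cases}
\end{equation}
for masses from 50 MeV to 10 TeV. The overburden holds
$1.1\times10^{29}$ electrons per cm$^2$. For $r_e\le1$ their optical depth
is below $10^{-3}$ whenever $\tau>t_0$. A purely electrophilic mediator has
$r_e=1$, and these limits then exceed the NuSTAR ones for
$\dm\lesssim7$ keV.

In the model of Ref.~\cite{Krnjaic} the three charged leptons contribute
equally, so $r_e=1/3$. The two heavier loops supply the remaining $2/3$ of
$C$ and do scatter on nuclei. Treating them as local gives
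$m_\chi\tau\gtrsim6\times10^{25}\GeVs$ for $\dm=10$ keV, $m_\phi=30$ MeV
and $m_\chi\ge100$ GeV. This last number is an estimate, since the muon
loop is only approximately local.

\subsection{Vector Portal}

A dark photon with kinetic mixing $\epsilon$, dark coupling $g'$ and mass
$m_{A'}\ge10$ MeV gives $G=\epsilon eg'/m_{A'}^2$. The decay is now
$\chi_2\to\chi_1+3\gamma$. Equation~(29) of Ref.~\cite{Krnjaic} can be
written as
\begin{equation}
\frac1\tau=1.26\times10^{-18}\,\frac{G^2\dm^{13}}{m_e^8},
\end{equation}
with corrections of at most 2\% for $\dm\le130$ keV. Therefore
\begin{equation}
V_e=1.27\times10^{17}\,\frac{m_e^8\,p^3}{\dm^{14}}.
\end{equation}
Scattering limits on this model are known~\cite{Batell,Baryakhtar,JL}. We
add only their coupling-independent form and its range of validity.

Here attenuation matters, because the dark photon also couples to nuclei.
For $50\,{\rm MeV}\le m_\chi\le1$ GeV we have
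$\sigma_Av\le Z^2G^2\mu q_f/\pi$, with final momentum
$q_f\le1.1\sqrt{2m_\chi\dm}$ at $v=300$ km/s. Hence
$\sigma_A/\sigma_e\le1.1\,Z^2(m_\chi/m_e)^{3/2}$. With $Z^2/A\le10$, the
overburden has optical depth below one if
\begin{equation}
m_\chi\tau>7\times10^{27}\GeVs\;\frac{V_e}{{\rm cm}^3}
\left(\frac{m_\chi}{\rm GeV}\right)^{5/2}.
\label{eq:edge}
\end{equation}
We keep only the flux from above and so halve Eq.~\eqref{eq:ebound}.
Lifetimes between that value and Eq.~\eqref{eq:edge} are excluded, as
listed in Table~\ref{tab:vec}.

At 130 keV this interval overlaps the region excluded by NuSTAR. Together
they raise the lower bound from $8\times10^{22}$ to
$3\times10^{26}\GeVs$. At small splittings a strongly coupled gap lies
between the two regions, and our argument does not exclude it.

\begin{table}[t]
\caption{Excluded interval of $m_\chi\tau$ (in GeV\,s) for
$\chi_2\to\chi_1+3\gamma$. The lower edge is for $m_\chi=1$ GeV and scales
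as $m_\chi^{5/2}$.}
\label{tab:vec}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\dm$ [keV] & $V_e$ [cm$^3$] & from & to & Ref.~\cite{JK}\\ \hline
10  & $4.7\times10^{7}$  & $4\times10^{35}$ & $2\times10^{40}$ & $4\times10^{23}$\\
30  & $53$               & $4\times10^{29}$ & $2\times10^{33}$ & \\
100 & $1.7\times10^{-4}$ & $2\times10^{24}$ & $9\times10^{27}$ & \\
130 & $6.7\times10^{-6}$ & $5\times10^{22}$ & $3\times10^{26}$ & $8\times10^{22}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Large Splittings}
\label{sec:eg}

For $\dm\gtrsim50$ keV, most Galactic decay photons lie above the 3--18 keV
SL band. Photons from distant decays are redshifted into it. This standard
component~\cite{Essig} is not included in the signal of Ref.~\cite{JK}. For
a spectrum $f(x)=dN/dx$, its ratio to the Galactic flux is
\begin{equation}
r(x)=\frac{\bar\rho_{\rm DM}}{H_0\mathcal D}\int_1^{1/x}
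\frac{du}{\sqrt{\Omega_mu^3+\Omega_\Lambda}}\,\frac{f(ux)}{f(x)},
\end{equation}
where $u$ is one plus the redshift. We use the Galactic column
$\mathcal D=5.32\GeV\,{\rm cm^{-3}\,kpc}$ of Ref.~\cite{JK}, together with
$\Omega_{\rm DM}h^2=0.120$, $h=0.674$ and $\Omega_m=0.315$~\cite{Planck}.
The prefactor is then 1.06. Absorption is negligible at the redshifts
needed.

For two photons, $f\propto x^3(1-x)^3$ with $x=E_\gamma/\dm$. The ratio
$f(ux)/f(x)=u^3[(1-ux)/(1-x)]^3$ decreases with $x$, and so does $r$. The
signal in every bin is therefore multiplied by at least
$1+r(18\keV/\dm)$. The statistic $(\sum_iS_i^2/B_i)^{1/2}$ of
Ref.~\cite{JK} grows by at least the same factor, since the background
$B_i$ is fixed by the data. Simpson's rule gives $r(0.36)=1.0$ and
$r(0.18)=5.2$. The limit doubles at 50 keV, and at 100 keV it becomes
\begin{equation}
m_\chi\tau>9\times10^{22}\GeVs .
\label{eq:eg}
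\end{equation}

The same argument applies to dark photon DM decaying to three photons. In
that case $f\propto x^3(1715-3105x+\frac{2919}{2}x^2)$ with
$x=2E_\gamma/m_{A'}$. For $m_{A'}=65$ keV the band ends at $x=0.554$. The
logarithmic slope of $f$ falls monotonically to 1.14 at that point and
stays below this value at larger $x$. Hence $r$ again decreases across the
band. We find $r(0.554)=0.74$, which lowers the indirect limit on
$\epsilon$ from $3\times10^{-13}$~\cite{JK} to $2.3\times10^{-13}$.

The numbers in this subsection inherit the test of Ref.~\cite{JK}. That
test takes the diffuse continuum to be known to Poisson accuracy, which is
optimistic for a smooth signal. The recoil bounds do not rely on it.

\section{Discussions}
\label{sec:disc}

An operator that lets $\chi_2$ emit two photons through
$F_{\mu\nu}F^{\mu\nu}$ also lets it de-excite in a nuclear Coulomb field.
The ratio of the two rates, Eq.~\eqref{eq:VA}, contains no unknown
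coupling. At $\dm=10$ keV it raises the lower bound on $m_\chi\tau$ from
$3\times10^{23}$ to $1.2\times10^{28}\GeVs$ for masses of 0.1--10 TeV. The
bound is $1.5\times10^{27}\GeVs$ with the worst contact interference, and
$3.6\times10^{26}\GeVs$ for masses down to 6 GeV. In the first case an
X-ray search would need to be more than $10^4$ times as sensitive as NuSTAR
to see the decay.

X-rays remain the better probe of the two-photon decay above about 50 keV.
They also remain so for masses below a few GeV, except at small splittings
with an electron coupling. Our argument does not cover
$\bar\chi_1\chi_2F_{\mu\nu}\tilde F^{\mu\nu}$, because
$\mathbf E\cdot\mathbf B$ vanishes in a Coulomb field. If
Eq.~\eqref{eq:L} stays local up to energies above $m_\chi$, collider and
annihilation searches also constrain $C$ and can be stronger, as for the
elastic operator~\cite{WY,Kavanagh}. Our bound needs locality only near
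100 MeV.

We used XENON1T because its counts and acceptance are tabulated. The elastic
limit of LZ is about twenty times stronger~\cite{LZ}. A likelihood analysis
of those data with the spectrum of Eq.~\eqref{eq:amp} may gain a similar
factor, but we have not performed one.

\end{document}
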